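\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{UTN}{Uniform Tensor Nilpotence Theorem}
\newtheorem*{PGT}{Polynomial Growth Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\agr}{\operatorname{agr}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\RG}{\operatorname{R}\!\Gamma}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\shift}{\mathsf{\Sigma}}
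\newcommand{\nb}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\boldsymbol}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}

\begin{document}

\title[Exponents of tensor nilpotence]{Asymptotic grade, morphisms of perfect complexes,\\ and uniform tensor nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avramov, Iyengar, and Neeman proved that a morphism $G\to F$ of perfect complexes over a commutative noetherian ring is tensor nilpotent if it factors through an $I$-torsion complex and $\Hom(G,F)$ has level at most $c$, for some $c\le\height I$. The tensor power that is needed depends on the morphism. We prove, over every noetherian ring, that one power serves for all these morphisms if and only if $c$ is at most the asymptotic grade of $I$. Over universally catenary domains this is the original hypothesis. In the remaining range the power grows at least linearly, and at most polynomially, with the order of the torsion; our bound on the degree of growth is attained in every degree. Applications include a characterization of formally equidimensional local rings and a uniform Improved New Intersection Theorem.
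\end{abstract}

\maketitle

\section{Introduction}

A morphism $f\colon G\to F$ of perfect complexes over a commutative noetherian ring $R$ is tensor nilpotent if $\otimes^n_Rf$ is homotopic to zero for some $n\ge1$. We call the least such $n$ the \emph{exponent} of $f$. Hopkins \cite{Hop} and Neeman \cite{Ne} showed that tensor nilpotence can be tested over the residue fields of $R$.

Say that $f$ has \emph{type} $(I,c)$, for an ideal $I$ and a positive integer $c$, if it factors through a complex with $I$-torsion homology and $\level^R\Hom_R(G,F)\le c$; levels are recalled in \ref{ssec:levels}. The Tensor Nilpotence Theorem of Avramov, Iyengar, and Neeman \cite[Theorem 3.3]{AIN} asserts that such a morphism is tensor nilpotent when $c\le\height I$. It implies the Improved New Intersection Theorem and the Canonical Element Theorem. Its proof goes through residue fields, and does not bound the exponent.

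Exponents turn out to be governed by Rees' asymptotic grade, $\agr I$, defined in \ref{ssec:agr}. Our main result, which is part of Theorem \ref{thm:main}, is the

\begin{UTN}
Let $R$ be a commutative noetherian ring, $I$ a proper ideal, and $c$ a positive integer. The following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item There is an integer $n$ such that $\otimes^n_Rf$ is homotopic to zero for every morphism $f$ of type $(I,c)$.
\item $c\le\agr I$.
\end{enumerate}
\end{UTN}

No hypothesis is made on the dimension, the characteristic, or the formal fibers of $R$. One has $\agr I\le\height I$, with equality when the completed local rings of $R$ are equidimensional; for instance, when $R$ is a universally catenary domain. For these rings, the hypotheses of \cite{AIN} thus yield an exponent that is independent of $f$, $G$, and $F$. For others they do not: over $\Bbbk[[x,y,z]]/(xz,yz)$, with maximal ideal $\fm$, the morphism from the ring to the Koszul complex on $x+z^N$ that sends $1$ to $z$ has type $(\fm,2)$ and exponent $N+1$.

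The rest of the range of \cite{AIN} is covered by another part of Theorem \ref{thm:main}. Each morphism of type $(I,c)$ factors through a complex that is annihilated, in the derived category, by some power $I^N$. Let $\nu(N)$ be the supremum of the exponents that occur for a given $N$. Let $\delta(I)+1$ be the supremum, over the primes $\fp\supseteq I$, of the number of different dimensions of irreducible components of $\operatorname{Spec}\wh{R_\fp}$.

\begin{PGT}
If $\agr I<c\le\height I$, then there are positive constants $\varepsilon$, $C$ and an integer $k\le\min\{\delta(I),\,\dim R/I+1\}$ such that
\[
\varepsilon N\le\nu(N)\le CN^k\quad\text{for all}\quad N\ge1\,.
\]
\end{PGT}

For all $k\ge1$ and $c\ge2$ there are examples in which $\delta(I)=k$ and $\nu(N)$ grows like $N^k$; see Proposition \ref{prp:sharp}.

Big Cohen-Macaulay modules, which exist by theorems of Hochster \cite{Ho2} and Andr\'e \cite{An}, are used in \cite{AIN} to produce ghost maps. We run that argument along a chain of finitely generated submodules. This yields an annihilator independent of $f$, and so permits a noetherian induction, a strategy familiar from Huneke's work \cite{Hu} on uniform bounds. The chains are constructed by means of local duality, which is not available over a general ring. A substitute, valid near the generic point of any irreducible closed subset, is developed in Section \ref{sec:generic}. Upper bounds are proved in Section \ref{sec:upper}, and lower bounds in Section \ref{sec:lower}.

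In Section \ref{sec:applications} we show that the uniform exponent can be chosen independently of $I$ when $R$ is local or has a dualizing complex, and deduce an intersection theorem.

The intersection theorem in \cite{AIN} has been sharpened by Christensen and Ferraro \cite{CF} and by Kekkou \cite{Ke}. Their results replace $\height I$ with $\dim R-\dim R/I$ and do not concern exponents. The closest uniform statement that we know of is due to Diembeck \cite{Di}, and deals with a different class of morphisms: the obstructions to splitting proper birational covers. He bounds their exponents over local rings and over quasi-excellent rings, and shows that no bound exists over general noetherian rings. See also the uniform Brian\c con-Skoda theorems in \cite{Hu,MMRS}.

\section{Perfect complexes}
\label{sec:perfect}

In what follows $R$ denotes a commutative noetherian ring and $\dcat R$ its derived category. Factorizations of morphisms are taken in $\dcat R$, and ``finite module'' means finitely generated module. The unit ideal has infinite height. We set $P^*=\Hom_R(P,R)$. For a sequence $\bs x=x_1,\dots,x_r$ we write $K(\bs x)$ for its Koszul complex and $\bs x^m$ for $x_1^m,\dots,x_r^m$.

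\subsection{Levels and ghosts}
\label{ssec:levels}
A complex is \emph{perfect} if it is bounded and consists of finite projective modules. The number $\level^RP$ is the least $l$ such that $P$ is a retract in $\dcat R$ of a complex that has a filtration of length $l$ whose subquotients are perfect complexes with zero differential; see \cite{ABIM} and \cite[2.3]{AIN}. It does not increase under base change, and it is at most $l$ if $P$ is perfect and concentrated in $l$ consecutive degrees.

A \emph{ghost} is a morphism in $\dcat R$ that induces zero in homology. We use the Ghost Lemma in the form \cite[Lemma 2.6]{AIN}: \emph{If $P$ is perfect with $\level^RP\le c$, and $g$ is a composition of $c$ ghosts, then $P\otimes_Rg$ is a ghost.}

\subsection{Torsion complexes}
\label{ssec:torsion}
A complex is \emph{$I$-torsion} if each of its homology classes is killed by a power of $I$. Every morphism from such a complex to a complex $X$ factors through the natural morphism $\RG_IX\to X$. If $I=(\bs x)$, then $\RG_IX$ is the direct limit of the complexes $K(\bs x^m)^*\otimes_RX$, and its cohomology is $\HH^*_I(X)$.

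An element $a$ \emph{annihilates} $X$ if $a\cdot\mathrm{id}_X=0$ in $\dcat R$. This property persists under derived tensor product with any complex, and under derived base change. The ideal $(\bs x)$ annihilates $K(\bs x)$ and $K(\bs x)^*$.

\begin{lemma}
\label{lem:lift}
If $uv_1,\dots,uv_t$ annihilate $X$, then $u^t\cdot\mathrm{id}_X$ factors through the natural morphism $K(\bs v)^*\otimes_RX\to X$.
\end{lemma}

\begin{proof}
The exact triangle $K(v_1)^*\otimes_RX\to X\xra{v_1}X\to$ shows that $u\cdot\mathrm{id}_X$ lifts to $K(v_1)^*\otimes_RX$. The elements $uv_2,\dots,uv_t$ annihilate the latter complex, so induction on $t$ applies.
\end{proof}

\subsection{Types}
\label{ssec:types}
A morphism $f\colon G\to F$ of perfect complexes has \emph{type} $(I,c,N)$ if $\level^R\Hom_R(G,F)\le c$ and $f$ factors through a complex annihilated by $I^N$. Here $c$ and $N$ are positive integers. Types are preserved by base change.

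Such a morphism has type $(I,c)$. Conversely, if $f$ has type $(I,c)$ and $I=(\bs x)$, then $f$ factors through $\RG_IF$. As $G$ is perfect, it then factors through some $K(\bs x^m)^*\otimes_RF$. So it has type $(I,c,N)$ for some $N$.

\subsection{Vanishing}
\label{ssec:vanishing}
Let $f\colon G\to F$ be a morphism of perfect complexes and $[f]$ its class in $\HH_0(\Hom_R(G,F))$. We say that $f$ \emph{vanishes on} a complex $X$ if $f\otimes_RX=0$ in $\dcat R$.

Let $S$ be an $R$-algebra. If $f$ vanishes on $S$, then the composition $G\to F\otimes_RS$ is zero in $\dcat R$; that is, $[f]$ maps to zero in $\HH_0(\Hom_R(G,F)\otimes_RS)$. This in turn means that $f\otimes_RS$ is homotopic to zero over $S$, and then $f$ vanishes on every $S$-module. Thus all these conditions are equivalent. In particular, vanishing on $R$ can be tested on the rings $\wh{R_\fp}$.

The next lemma is a standard tool in the study of nilpotence; cf.~\cite{Ne,Mw}.

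\begin{lemma}
\label{lem:extension}
Let $f$ and $g$ be morphisms of perfect complexes.
\begin{enumerate}[\quad\rm(1)]
\item If $X'\to X\to X''\to$ is an exact triangle, $f$ vanishes on $X'$, and $g$ vanishes on $X''$, then $f\otimes_Rg$ vanishes on $X$.
\item If $f$ vanishes on $R/\fa$ and $g$ on $R/\fb$, then $f\otimes_Rg$ vanishes on $R/\fa\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g\colon G'\to F'$. The composition of $g\otimes X$ with $F'\otimes X\to F'\otimes X''$ is zero, so $g\otimes X$ factors through $F'\otimes X'$. Hence $f\otimes g\otimes X$ factors through $f\otimes F'\otimes X'$, which is zero. This proves (1). For (2), apply (1) to the exact sequence $0\to\fb/\fa\fb\to R/\fa\fb\to R/\fb\to0$.
\end{proof}

It will be important that the following bound is linear in $m$.

\begin{lemma}
\label{lem:koszul}
Let $f$ be a morphism of perfect complexes and $\bs u=u_1,\dots,u_r$ a sequence in $R$, with $r\ge1$. Assume that $\otimes^nf$ vanishes on $R/(\bs u)$, and that $u_i^m\cdot\otimes^{n'}f$ is homotopic to zero for each $i$.

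Then the exponent of $f$ is at most $r(r+1)mn+rn'$.
\end{lemma}

\begin{proof}
The complex $K(\bs u^m)$ has at most $r+1$ nonzero homology modules, and $(\bs u)^{rm}$ kills them. By Lemma \ref{lem:extension}, first $\otimes^{rmn}f$ vanishes on each of these modules, and then $\otimes^{r(r+1)mn}f$ vanishes on $K(\bs u^m)$.

Suppose that $g$ vanishes on $K(v)\otimes X$ and that $vg'$ is homotopic to zero. The triangle $X\xra{v}X\to K(v)\otimes X\to$ yields $g\otimes X=v\gamma$ for some morphism $\gamma$ in $\dcat R$. Thus $g'\otimes g\otimes X=(vg')\otimes\gamma=0$. Applying this $r$ times, with $g'=\otimes^{n'}f$, removes the factors $K(u_i^m)$ one at a time.
\end{proof}

\section{Local cohomology near a generic point}
\label{sec:generic}

In this section $\fp$ is a fixed prime ideal of $R$.

\subsection{Formal neighborhoods}
\label{ssec:nbhd}
For $s\in R\setminus\fp$ let $R\nb s$ be the $\fp$-adic completion of $R_s$. These rings form a direct system with respect to divisibility. Set
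\[
\wt R:=\varinjlim_sR\nb s\quad\text{and}\quad\wh R:=\wh{R_\fp}\,.
\]
The maps $R\to R\nb s\to R\nb{ss'}\to\wh R$ are flat, as each is a localization followed by a completion. The ideal $\fp R\nb s$ is prime and lies in the Jacobson radical, and $\wt R/\fp^n\wt R=R_\fp/\fp^nR_\fp$ for all $n$. So $\wt R$ is local and $\wt R\to\wh R$ is faithfully flat. It follows that $\wt R$ is noetherian, with completion $\wh R$.

The phrase ``for large $s$'' means: for all multiples in $R\setminus\fp$ of some element of $R\setminus\fp$. Any finite collection of elements, finite modules, and homomorphisms over $\wt R$, along with finitely many relations among them, is defined over $R\nb s$ for large $s$. Given an ideal $\fa$ of $\wt R$, we fix representatives of finitely many generators and write $\fa\nb s$ for the ideal that they generate in $R\nb s$. Any two choices agree for large $s$.

A completed localization depends only on the open subset of $V(\fp)$ that is involved. Thus, when $\fa$ is proper, the construction applied to $R\nb{s_0}/\fa\nb{s_0}$ and the extension of $\fp$ produces the rings $R\nb s/\fa\nb s$ for the multiples $s$ of $s_0$, with limit $\wt R/\fa$.

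\subsection{Extended annihilators}
\label{ssec:extended}
We say that a noetherian local ring $(A,\fm)$ \emph{has extended annihilators} if for every homomorphism $\phi$ of finite $A$-modules and every $i$ the annihilator in $\wh A$ of the map $\HH^i_\fm(\phi)$ is generated by elements of $A$. This property passes to quotient rings. By local duality, it holds when $A$ has a dualizing complex.

When $A$ is complete and $\fQ$ is a prime ideal with $t=\dim A/\fQ$, one has
\begin{equation}
\label{eq:duality}
\big(\ann_A\HH^i_\fm(\phi)\big)_\fQ=\ann_{A_\fQ}\HH^{i-t}_{\fQ}(\phi_\fQ)\,.
\end{equation}
Indeed, local duality over $A$ and over $A_\fQ$ identifies both sides with the annihilator of $\Ext^{-i}_A(\phi,\omega)_\fQ$, where $\omega$ is a normalized dualizing complex for $A$.

\begin{proposition}
\label{prp:generic}
With the notation in \emph{\ref{ssec:nbhd}} the following hold.
\begin{enumerate}[\quad\rm(1)]
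\item The ring $\wt R$ has extended annihilators.
\item If $\phi$ is a homomorphism of finite $R\nb{s_0}$-modules with $\HH^i_\fp(\phi\otimes\wt R)=0$, then $\HH^i_\fp(\phi\otimes R\nb s)=0$ for large $s$.
\end{enumerate}
\end{proposition}

The proof follows two lemmas. The first is in the spirit of the generic freeness theorems for local cohomology in \cite{HR,Sm}, but here $R$ need not be an algebra over a base ring. Fix generators $\bs y=y_1,\dots,y_r$ of $\fp$, with $r\ge1$.

\begin{lemma}
\label{lem:cofinite}
For each finite $R$-module $M$ there is an $s\in R\setminus\fp$ such that the homology of $K(\bs y)\otimes_R\HH^*_\fp(M)_s$ is finite over $R_s$.
\end{lemma}

\begin{proof}
All constructions below commute with localization, so we may invert finitely many elements of $R\setminus\fp$. Set $\Lambda=R/\fp$ and $\Pi=\Lambda[Y_1,\dots,Y_r]$ with $\deg Y_i=1$. Call a graded $\Pi$-module \emph{tame} if it is the graded $\Lambda$-dual $V^\vee$ of a finite graded $\Pi$-module $V$ whose components are free over $\Lambda$.

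\emph{Step 1. The homology of a complex $V_1^\vee\to V_2^\vee\to V_3^\vee$ of tame modules and homogeneous $\Pi$-linear maps becomes tame after inverting an element.}

The complex is dual to a complex $V_3\to V_2\to V_1$. By graded generic freeness \cite[Theorem 14.4]{Ei} we may assume that the homology of the latter, and the cokernels of both maps, have free components. It is then split over $\Lambda$ in each degree, so taking homology commutes with taking duals.

\emph{Step 2. The module $E_1:=\HH^*_{(\bs Y)}(\gr_\fp M)$ becomes tame after inverting an element.}

Resolve $\gr_\fp M$ by a complex $L$ of finite graded free $\Pi$-modules. One has $\HH^j_{(\bs Y)}(\Pi)=0$ for $j\ne r$, and $\HH^r_{(\bs Y)}(\Pi)$ is a shift of $\Pi^\vee$. Hence
\[
\HH^i_{(\bs Y)}(\gr_\fp M)\cong\HH_{r-i}\big(\HH^r_{(\bs Y)}(L)\big)\,.
\]
Only the values $0\le i\le r$ matter, and Step 1 applies to each of them.

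\emph{Step 3. After inverting an element, $H:=\HH^*_\fp(M)$ has an exhaustive decreasing filtration $(F^n)_{n\in\mathbb Z}$ with $F^n=0$ for $n\gg0$, with $\fp F^n\subseteq F^{n+1}$, and with $\gr_FH$ tame.}

Set $\mathcal M=\bigoplus_{n\in\mathbb Z}\fp^nM$, where $\fp^n=R$ for $n\le0$. It is a graded module over $R[\bs Y,u]$: the variable $Y_i$ acts as $y_i$, in degree $1$, and $u$ acts by the inclusions, in degree $-1$. Set $\mathcal H=\HH^*_{(\bs Y)}(\mathcal M)$. The $R[\bs Y]$-module $\mathcal M_{\ge0}$ is finite, while $\mathcal M/\mathcal M_{\ge0}$ is $(\bs Y)$-torsion and lives in negative degrees. So Serre vanishing gives $\mathcal H_n=0$ for $n\gg0$, and hence $\bigcap_ju^j\mathcal H=0$.

Inverting $u$ shows that $H$ is the direct limit of the modules $\mathcal H_n$ along $u$. Let $F^n$ be the image of $\mathcal H_n$ in $H$. Only the tameness of $\gr_FH$ needs proof.

The exact sequence $0\to\mathcal M\xra{u}\mathcal M\to\gr_\fp M\to0$ gives an exact couple
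\[
\mathcal H\xra{\ u\ }\mathcal H\xra{\ \alpha\ }E_1\xra{\ \beta\ }\mathcal H\,.
\]
Its pages are $E_j=Z_j/B_j$, with $Z_j=\beta^{-1}(u^{j-1}\mathcal H)$ and $B_j=\alpha(\Ker u^{j-1})$. The differential $d_j$ is homogeneous and $\Pi$-linear, with image $B_{j+1}/B_j\cong Z_j/Z_{j+1}$. Since $\bigcap_jZ_j=\Ker\beta\cong\mathcal H/u\mathcal H$, we get
\[
E_\infty\cong\mathcal H\big/\big(u\mathcal H+\textstyle\bigcup_j\Ker u^j\big)\cong\gr_FH\,.
\]

Let $Q$ be the field of fractions of $\Lambda$. By Step 2, the graded submodules of $E_1\otimes_\Lambda Q$ satisfy the descending chain condition. Thus there is a $j_0$ with $d_j\otimes_\Lambda Q=0$ for all $j\ge j_0$. By Steps 1 and 2 we may assume that $E_1,\dots,E_{j_0}$ are tame. Then $E_{j_0}$ is torsion-free over $\Lambda$, so $d_{j_0}=0$ and $E_{j_0+1}=E_{j_0}$. Repeating this gives $d_j=0$ for all $j\ge j_0$, so $\gr_FH\cong E_{j_0}$ is tame.

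\emph{Step 4.} Write $\gr_FH=V^\vee$. The complex $K(\bs Y)\otimes_\Pi V^\vee$ is the graded dual of $\Hom_\Pi(K(\bs Y),V)$, whose homology is finite over $\Lambda$. Its homogeneous strands are therefore bounded complexes of finite free $\Lambda$-modules, and all but finitely many of them are exact.

These strands are the subquotients of the filtration of $K(\bs y)\otimes_RH$ by the subcomplexes $\Phi^n=\bigoplus_jK(\bs y)_j\otimes_RF^{n-j}$. As $\Phi^n=0$ for $n\gg0$, each $\Phi^n$ is a bounded complex of finite modules. As the filtration is exhaustive, $\Phi^n\subseteq K(\bs y)\otimes_RH$ is a quasi-isomorphism for $n\ll0$.
\end{proof}

The second lemma belongs to the theory of cofinite complexes of Hartshorne \cite{Ha} and of Porta, Shaul, and Yekutieli \cite{PSY}.

\begin{lemma}
\label{lem:basechange}
Let $S\to S'$ be a flat homomorphism of $\fp$-adically complete noetherian $R$-algebras. If $H$ and $H'$ are $\fp$-torsion $S$-modules whose Koszul homology on $\bs y$ is finite, then the following natural map is bijective:
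\[
\Hom_S(H,H')\otimes_SS'\lra\Hom_{S'}(H\otimes_SS',H'\otimes_SS')\,.
\]
\end{lemma}

\begin{proof}
We use standard facts on derived completion; see \cite[Tags 091N and 0A6V]{St}. The functor $\RG_\fp$ is an equivalence from derived complete complexes to $\fp$-torsion complexes, and its inverse preserves boundedness. Over $S$ and $S'$, complexes with finite homology are derived complete. A homology module $T$ of a derived complete complex is zero if $T=\fp T$.

Write $H\simeq\RG_\fp W$ with $W$ bounded and derived complete. The homology of $K(\bs y)\otimes W\simeq K(\bs y)\otimes H$ is finite, and we claim that so is that of $W$. If $\HH_i(W)=0$ for $i<j$, then $\HH_j(W)/\fp\HH_j(W)=\HH_j(K(\bs y)\otimes W)$ is finite. Choose a morphism $\shift^jS^b\to W$ that surjects onto this module, and let $W_1$ be its cone. It is derived complete, so $\HH_i(W_1)=0$ for $i\le j$. Hence $\HH_j(W)$ is finite. As $K(\bs y)\otimes W_1$ has finite homology and $\HH_i(W)\subseteq\HH_i(W_1)$ for $i>j$, iteration proves the claim.

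Likewise, $H'\simeq\RG_\fp W'$ where $W'$ has finite homology. The functor $\RG_\fp$ commutes with base change, so the map in the statement is identified with
\[
\Hom_{\dcat S}(W,W')\otimes_SS'\lra\Hom_{\dcat{S'}}(W\otimes_SS',W'\otimes_SS')\,.
\]
This is bijective, because $S'$ is flat and $W,W'$ are bounded with finite homology.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{prp:generic}}]
Each homomorphism of finite $\wt R$-modules is induced by a homomorphism $\phi$ of finite modules over some $R\nb{s_0}$. Apply Lemma \ref{lem:cofinite}, over that ring, to the source and target of $\phi$. It gives an $s$ such that Lemma \ref{lem:basechange} applies to $R\nb s\to\wh R$ and to the source and target of $\HH^i_\fp(\phi\otimes R\nb s)$. Let $\fa\subseteq R\nb s$ be the annihilator of this map. The annihilator of an element of a module commutes with flat base change, so
\[
\fa\wh R=\ann_{\wh R}\HH^i_\fp(\phi\otimes\wh R)\,.
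\]
This proves (1). Under the hypothesis of (2) we get $\fa\wh R=\wh R$, so $\fa\wt R=\wt R$. Thus $\fa$ generates the unit ideal at some later stage of the direct system.
\end{proof}

\section{Exponents of tensor nilpotent morphisms}
\label{sec:upper}

In this section we state the main theorem in full, and prove the upper bounds in it.

\subsection{Asymptotic grade}
\label{ssec:agr}
For a proper ideal $I$ of $R$ set
\[
\agr I:=\min\big\{\height I(\wh{R_\fp}/\fq)\ \big|\ \fp\supseteq I\text{ is prime and }\fq\text{ is a minimal prime of }\wh{R_\fp}\big\}\,.
\]
This is the asymptotic grade of Rees \cite{Re}; see \cite[Chapter V]{Mc}. Only the formula above is used here. One has
\[
\grade I\le\agr I\le\height I\,.
\]
The first inequality holds because the depth of a local ring is at most the dimension of each of its components. For the second, take $\fp\supseteq I$ of least height. If $\wh{R_\fp}$ is equidimensional, then
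\[
\height I(\wh{R_\fp}/\fq)\ge\dim R_\fp-\dim R_\fp/I_\fp\ge\height I\,.
\]
Thus $\agr I=\height I$ when this holds for all $\fp\supseteq I$. By Ratliff's theorem \cite[Theorem 31.7]{Ma}, such is the case in every universally catenary domain.

Recall that $\delta(I)$ is the supremum, over the primes $\fp\supseteq I$, of the numbers
\[
\operatorname{card}\big\{\dim\wh{R_\fp}/\fq\ \big|\ \fq\text{ is a minimal prime of }\wh{R_\fp}\big\}-1\,.
\]
In view of \ref{ssec:types}, the next result contains both theorems in the Introduction.

\begin{theorem}
\label{thm:main}
Let $R$ be a commutative noetherian ring, $I$ a proper ideal, and $c$ a positive integer. For $N\ge1$ let $\nu(N)$ be the least $n\ge1$ such that $\otimes^n_Rf$ is homotopic to zero for all $f$ of type $(I,c,N)$, with $\nu(N)=\infty$ if there is none.
\begin{enumerate}[\quad\rm(1)]
\item If $c\le\grade I$, then $\nu(N)=1$ for all $N$.
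\item If $\grade I<c\le\agr I$, then there is a $C$ with $2\le\nu(N)\le C$ for all $N$.
\item If $\agr I<c\le\height I$, then there are positive constants $\varepsilon$, $C$ and an integer $k\le\min\{\delta(I),\,\dim R/I+1\}$ with $\varepsilon N\le\nu(N)\le CN^k$ for all $N$.
\item If $\height I<c$, then $\nu(N)=\infty$ for $N\gg0$.
\end{enumerate}
\end{theorem}

Parts (1) and (4) are variants of \cite[Proposition 3.7 and Remark 3.4]{AIN}; the new assertions are (2) and (3). The upper bounds are proved after Proposition \ref{prp:growth}, and the lower bounds after Lemma \ref{lem:lower}.

\subsection{Big Cohen-Macaulay modules}
\label{ssec:BCM}
A module $B$ over a local ring $(D,\fm)$ is \emph{big Cohen-Macaulay} if $B\ne\fm B$ and every system of parameters is $B$-regular. Such modules exist over every local ring; see \cite{Ho2,An} and \cite[Corollary 8.5.3]{BH}.

One has $\HH^{\dim D}_\fm(B)\ne0$. When $D$ is a complete domain, this implies $\Hom_D(B,D)\ne0$; see Hochster \cite[Corollary 2.4]{Ho3}. Thus $B$ surjects onto a nonzero ideal of $D$, and so $B\otimes_D\kappa(\fQ)\ne0$ for every prime $\fQ$, where $\kappa(\fQ)$ is the residue field at $\fQ$.

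The proof of part (2) below adapts the method of Huneke and Lyubeznik \cite{HL} for killing local cohomology at a finite stage; see also \cite[Section 2]{Bh}.

\begin{proposition}
\label{prp:chain}
Let $(E,\fm)$ be a noetherian local domain of dimension $h$ that has extended annihilators.
\begin{enumerate}[\quad\rm(1)]
\item The ring $\wh E$ is equidimensional, and $E$ is catenary.
\item For each prime ideal $\fP$ and each $l$ there are homomorphisms of finite modules
\[
E=M_0\xra{\ \phi_1\ }M_1\lra\cdots\xra{\ \phi_l\ }M_l\lra E/\fP
\]
with nonzero composition, such that $\HH^i_\fm(\phi_j)=0$ for all $j$ and all $i<h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\fQ$ be a minimal prime of $\wh E$, and set $i=\dim\wh E/\fQ$ and $\fa=\ann_{\wh E}\HH^i_\fm(E)$. From \eqref{eq:duality} we get $\fa\subseteq\fQ$. As $\fa$ is extended and $\fQ\cap E=0$, this gives $\fa=0$. Now \eqref{eq:duality}, at a prime of dimension $h$, forces $i\ge h$. So $\wh E$ is equidimensional, and then $E$ is catenary by \cite[Theorem 31.6]{Ma}.

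(2) Choose a prime of $\wh E$ lying over $\fP$, and a minimal prime $\fq$ contained in it. Let $B$ be a big Cohen-Macaulay module over $\wh E/\fq$. By (1) it is big Cohen-Macaulay over $E$, and in particular torsion-free. By \ref{ssec:BCM} one has $B\otimes_E\kappa(\fP)\ne0$. So there are an $E$-linear map $\lambda\colon B\to\kappa(\fP)$ and an element $b\in B$ with $\lambda(b)=1$.

We claim that each finite $E$-submodule $M$ of $B$ lies in a finite submodule $M'$ such that $\HH^i_\fm(M)\to\HH^i_\fm(M')$ is zero for $i<h$. Granting this, start from $M_0=Eb$ and construct $M_1,\dots,M_l$ inside $B$. Multiplying $\lambda$ by a suitable element of $E\setminus\fP$ then gives the last map.

It suffices to prove the claim for one $i<h$ at a time. Let $\fa(M')\subseteq\wh E$ be the annihilator of the map in question. These ideals increase with $M'$, so we can choose $M'$ for which $\fa=\fa(M')$ contains all the others.

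Suppose $\fa\ne\wh E$. Pick a prime $\fQ$ minimal over $\fa$, and set $\fr=\fQ\cap E$ and $t=\dim\wh E/\fQ$. Since $\fa$ is extended, one has $\fa\subseteq\fr\wh E\subseteq\fQ$. Thus $\fQ$ is minimal over $\fr\wh E$, and $\height\fr=\height\fQ=h-t$ by (1). Consider the functor
\[
T(-):=\HH^{i-t}_\fr(-)\otimes_E\wh E_\fQ\cong\HH^{i-t}_\fQ(-\otimes_E\wh E_\fQ)\,.
\]
The image of $T(M)\to T(M')$ is artinian over $\wh E_\fQ$, and \eqref{eq:duality} shows that $\fa$ kills it. So it has finite length. The ideal $\fr$ contains a part of a system of parameters of length $h-t>i-t$, whence $T(B)=0$. As $T$ commutes with direct limits, the map $T(M)\to T(M'')$ is zero for some finite submodule $M''\supseteq M'$. Now \eqref{eq:duality} gives $\fa(M'')\not\subseteq\fQ$, which contradicts the choice of $\fa$.
\end{proof}

The next lemma is the argument of \cite[Proposition 3.7]{AIN}, with a chain of modules in place of a single one.

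\begin{lemma}
\label{lem:ghost}
Let $x_1,\dots,x_c$ be elements of $I$. Let $R=L_0\to L_1\to\dots\to L_c$ be $R$-linear maps, each inducing zero on $\HH^i_{(x_1,\dots,x_j)}(-)$ for all $i<j\le c$.

If $f\colon G\to F$ has type $(I,c)$, then $[f]$ maps to zero in $\HH_0(\Hom_R(G,F)\otimes_RL_c)$.
\end{lemma}

\begin{proof}
Write $\Gamma_j$ for $\RG_{(x_1,\dots,x_j)}$, with $\Gamma_0$ the identity functor. For $1\le j\le c$ consider the composition
\[
\Gamma_jL_{c-j}\lra\Gamma_jL_{c-j+1}\lra\Gamma_{j-1}L_{c-j+1}\,.
\]
The first arrow is zero on cohomology of degree less than $j$, and the target has no cohomology in degrees $j$ and higher. So the composition is a ghost. By naturality, $\Gamma_cR\to R\to L_c$ is a composition of $c$ ghosts.

As $f$ factors through $\Gamma_cF\to F$, the class $[f]$ lifts to $\HH_0(\Hom_R(G,F)\otimes_R\Gamma_cR)$. Now apply the Ghost Lemma.
\end{proof}

The passage from local cohomology to Koszul homology in the next proof follows an idea of Roberts \cite{Ro}.

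\begin{lemma}
\label{lem:test}
Let $\bs x=x_1,\dots,x_h$ be in the Jacobson radical of $R$, with $h\ge c$ and $x_1,\dots,x_c\in I$. Let
\[
R=M_0\xra{\ \phi_1\ }M_1\lra\cdots\xra{\ \phi_l\ }M_l\lra R/\fa
\]
be homomorphisms of finite modules, with $l\ge hc$ and $\HH^i_{(\bs x)}(\phi_j)=0$ for all $j$ and all $i<h$. Let $z\in R$ represent the image of $1$ in $R/\fa$.

Then $zf$ vanishes on $R/\fa$ for every morphism $f$ of type $(I,c)$.
\end{lemma}

\begin{proof}
Let $\psi\colon M\to M'$ be a composition of $h$ consecutive maps $\phi_j$. By Lemma \ref{lem:ghost} and \ref{ssec:vanishing}, it suffices to prove $\HH^i_{(x_1,\dots,x_j)}(\psi)=0$ for $i<j\le h$.

The truncation $\tau^{<h}\RG_{(\bs x)}(\psi)$ is a composition of $h$ ghosts between complexes with cohomology in degrees $0,\dots,h-1$. A ghost between complexes with no cohomology above degree $i$ factors through the truncation $\tau^{<i}$ of its target. Using this $h$ times gives $\tau^{<h}\RG_{(\bs x)}(\psi)=0$.

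Let $K$ be the Koszul complex on $x_1^{a_1},\dots,x_h^{a_h}$, with all $a_j\ge1$, and let $i<h$. Each morphism $K\to\shift^iM$ lifts to $\shift^i\RG_{(\bs x)}M$, because $K$ is $(\bs x)$-torsion. It lifts further to $\shift^i\tau^{<h}\RG_{(\bs x)}M$, because every morphism $K\to\shift^{i-h}\HH^h_{(\bs x)}(M)$ is zero. So its composition with $\shift^i\psi$ is zero. By the self-duality of $K$, this proves the case $j=h$ of the following assertion on Koszul homology:
\begin{equation}
\label{eq:koszul}
\HH_i(x_1^{a_1},\dots,x_j^{a_j};\psi)=0\quad\text{for all }i\ge1\text{ and all }a_1,\dots,a_j\ge1\,.
\end{equation}

Assume that \eqref{eq:koszul} holds for $j+1$, and set $\bs w=x_1^{a_1},\dots,x_j^{a_j}$. For each $a\ge1$ the natural map $\HH_i(\bs w;M')\to\HH_i(\bs w,x_{j+1}^a;M')$ has kernel $x_{j+1}^a\HH_i(\bs w;M')$. For $i\ge1$ the image of $\HH_i(\bs w;\psi)$ lies in all these kernels, so it is zero by Krull's Intersection Theorem. Thus \eqref{eq:koszul} holds for all $j$.

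It remains to note that $\HH^i_{(x_1,\dots,x_j)}(\psi)$ is the direct limit over $a$ of the maps $\HH_{j-i}(x_1^a,\dots,x_j^a;\psi)$.
\end{proof}

\subsection{Bounded ideals}
\label{ssec:bounded}
Fix an ideal $I$, an integer $c\ge1$, and a prime $\fp$, and use the notation in \ref{ssec:nbhd}. An ideal $\fa$ of $\wt R$ is \emph{$k$-bounded} if there are an integer $C\ge1$ and an element $s$ such that
\[
\otimes^{CN^k}f\ \text{ vanishes on }\ R\nb s/\fa\nb s
\]
for every $N$ and every $f$ of type $(I,c,N)$ over $R$. The same then holds for large $s$.

An ideal that contains a $k$-bounded ideal is $k$-bounded. So is a product of $k$-bounded ideals, by Lemma \ref{lem:extension}(2). Hence an ideal is $k$-bounded when the primes minimal over it are.

\begin{proposition}
\label{prp:uniform}
Each prime $\fq$ of $\wt R$ with $\height I(\wt R/\fq)\ge c$ is $0$-bounded.
\end{proposition}

\begin{proof}
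If $I\not\subseteq\fp$, take $s\in I\setminus\fp$. Assume now $I\subseteq\fp$, and suppose that the assertion fails. Choose $\fP\supseteq\fq$ maximal among the ideals that are not $0$-bounded. It is prime, by \ref{ssec:bounded}.

Set $E=\wt R/\fq$ and $h=\dim E$. There is a system of parameters $\bs x$ of $E$ with $x_1,\dots,x_c$ in $IE$. By Proposition \ref{prp:generic}(1), the ring $E$ has extended annihilators. So Proposition \ref{prp:chain} provides a chain of length $l=hc$ that ends in $\wt R/\fP$ and sends $1$ to the class of some $z\notin\fP$.

For large $s$ these data are defined over $S=R\nb s/\fq\nb s$, the chain ends in $\overline S=R\nb s/\fP\nb s$, and one has $x_1,\dots,x_c\in IS$ and $\sqrt{(\bs x)S}=\fp S$. In particular, $\bs x$ lies in the Jacobson radical of $S$. By Proposition \ref{prp:generic}(2), for large $s$ the maps $\phi_j$ induce zero on $\HH^i_{(\bs x)}(-)$ for $i<h$. Lemma \ref{lem:test}, applied over $S$, now shows that $z\cdot(f\otimes_R\overline S)$ is homotopic to zero for every $f$ of type $(I,c)$.

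The ideal $\fP+(z)$ is $0$-bounded. So for some $n$ and large $s$, all the morphisms $\otimes^nf$ vanish on $\overline S/z\overline S$. By Lemma \ref{lem:koszul}, all the morphisms $\otimes^{2n+1}f$ vanish on $\overline S$. Thus $\fP$ is $0$-bounded, a contradiction.
\end{proof}

For a prime $\fP$ of $\wt R$, let $d(\fP)$ be the largest value of $\dim\wt R/\fq$ for minimal primes $\fq\subseteq\fP$. Let $k(\fP)$ be the largest $j$ for which there is a chain of primes
\[
\fP=\fP_0\subset\fP_1\subset\dots\subset\fP_j\quad\text{with}\quad d(\fP_0)<\dots<d(\fP_j)
\]
and $I\wt R\subseteq\fP_i$ for all $i\ge1$.

\begin{proposition}
\label{prp:growth}
If $c\le\height I$, then each prime $\fP$ of $\wt R$ is $k(\fP)$-bounded.
\end{proposition}

\begin{proof}
We induct on $k=k(\fP)$. Choose a minimal prime $\fq\subseteq\fP$ with $\dim\wt R/\fq=d(\fP)$. Among the primes $\fr$ minimal over $I\wt R+\fq$, let $U$ be the intersection of those with $\height(\fr/\fq)<c$, and $J$ the intersection of the others. An empty intersection is $\wt R$. Write $U=(u_1,\dots,u_r)$ and $J=(v_1,\dots,v_t)$ with $r,t\ge1$.

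Let $\fP'$ be a prime containing $\fP+U$. It contains a prime $\fr\supseteq I\wt R+\fq$ with $\height(\fr/\fq)<c$. As $\wt R$ is flat over $R$, one has $\height\fr\ge c$, so $\height(\fr/\fq')\ge c$ for some minimal prime $\fq'\subseteq\fr$. The domain $\wt R/\fq$ is catenary, by Proposition \ref{prp:chain}(1), so
\[
d(\fP')\ge\dim\wt R/\fq'\ge c+\dim\wt R/\fr>\height(\fr/\fq)+\dim\wt R/\fr=d(\fP)\,.
\]
It follows that $k(\fP')<k$. Thus $\fP+U=\wt R$ if $k=0$, and by induction $\fP+U$ is $(k-1)$-bounded if $k\ge1$.

Choose $s_0$ and $a$ such that the $u_i$ and $v_j$ are defined in $S_0=R\nb{s_0}/\fq\nb{s_0}$ and satisfy $(u_iv_j)^a\in IS_0$. If $f$ has type $(I,c,N)$, then $f\otimes_RS_0$ factors through a complex annihilated by all the elements $u_i^{aN}v_j^{aN}$. By Lemma \ref{lem:lift}, the morphisms
\[
u_i^{atN}\cdot(f\otimes_RS_0)
\]
have type $((\bs v)S_0,c)$. One has $\height J(\wt R/\fq)\ge c$. So Proposition \ref{prp:uniform} applies to the ring $S_0$, its ideal $(\bs v)S_0$, and the zero ideal of $\wt R/\fq$; see \ref{ssec:nbhd}. It gives an integer $n'$ such that, for large $s$ and all $N$, $f$, and $i$, the morphism
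\[
u_i^{atn'N}\cdot\otimes^{n'}(f\otimes_R\overline S)\,,\quad\text{where}\quad\overline S=R\nb s/\fP\nb s\,,
\]
is homotopic to zero.

If $k=0$, then $(\bs u)\overline S=\overline S$ for large $s$, so $\otimes^{n'}f$ vanishes on $\overline S$. If $k\ge1$, then for some $C$ and large $s$ the morphisms $\otimes^{CN^{k-1}}f$ vanish on $\overline S/(\bs u)\overline S$. Lemma \ref{lem:koszul} then bounds the exponent of $f\otimes_R\overline S$ by $r(r+1)atn'CN^k+rn'$. In both cases $\fP$ is $k$-bounded.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \emph{\ref{thm:main}}]
For (1), apply Lemma \ref{lem:ghost} to an $R$-regular sequence in $I$, with $L_j=R$ and identity maps.

Fix a prime $\fp\supseteq I$ and a minimal prime $\fq$ of $\wt R$. By flatness, the primes minimal over $\fq\wh R$ are minimal primes of $\wh R$. So $\dim\wt R/\fq$ is the dimension of a component of $\wh R$, and
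\[
\height I(\wt R/\fq)=\height I(\wh R/\fq\wh R)\ge\agr I\,.
\]
In case (2), Proposition \ref{prp:uniform} shows that $\fq$ is $0$-bounded. In case (3), it is $k(\fq)$-bounded by Proposition \ref{prp:growth}. Along a chain that computes $k(\fq)$ the values of $d$ are distinct, and all the terms after the first contain $I$. Since $\dim\wt R/I\wt R=\dim R_\fp/I_\fp$, we get
\[
k(\fq)\le\min\{\delta(I),\,\dim R/I+1\}\,.
\]

By \ref{ssec:bounded}, the zero ideal of $\wt R$ is $k_\fp$-bounded for an integer $k_\fp$ that satisfies the same inequality, and is zero in case (2). Let $C_\fp$ and $s_\fp$ be the corresponding constant and element. For each $\fn$ in $V(\fp)\setminus V(s_\fp)$ the map $R\to\wh{R_\fn}$ factors through $R\nb{s_\fp}$.

By noetherian induction, finitely many of the sets $V(\fp)\setminus V(s_\fp)$ cover $V(I)$. Let $C$ and $k$ be the largest of the corresponding numbers $C_\fp$ and $k_\fp$. If $f$ has type $(I,c,N)$, then $\otimes^{CN^k}f$ vanishes on $\wh{R_\fn}$ for every $\fn\in V(I)$. At all other primes $f$ itself vanishes. So $\otimes^{CN^k}f$ is homotopic to zero, by \ref{ssec:vanishing}.
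\end{proof}

\section{Morphisms with large exponents}
\label{sec:lower}

We keep the notation of Theorem \ref{thm:main}, and fix generators $\bs w=w_1,\dots,w_r$ of $I$, with $r\ge1$.

\begin{lemma}
\label{lem:lower}
Let $\bs y$ be a sequence of fewer than $c$ elements of $R$, let $S$ be a flat noetherian $R$-algebra, and let $z\in S$.

If $I^mS\subseteq(\bs y)S+\ann_S(z)$ and $z^n\notin(\bs y)S$, then $\nu(rm)>n$.
\end{lemma}

\begin{proof}
Set $L=K(\bs w^m)^*$; it is annihilated by $I^{rm}$. Choose a morphism $R^b\to L\otimes_RK(\bs y)$ that is surjective on $\HH_0$, and compose it with the natural morphism to $K(\bs y)$. The result $f$ has type $(I,c,rm)$. Let $\fb\subseteq R/(\bs y)$ be the image of $\HH_0(f)$. The image of $\HH_0(\otimes^nf)$ is $\fb^n$, so it suffices to prove that the class of $z$ lies in $\fb\cdot(S/(\bs y)S)$.

The $S$-complex $X=K(\bs y)\otimes_RzS$ is annihilated by $\bs y$ and by $\ann_S(z)$, and hence by $\bs w^m$. Lemma \ref{lem:lift}, with $u=1$, shows that $\HH_0(L\otimes_RX)\to\HH_0(X)$ is surjective. The inclusion $zS\subseteq S$ now places the class of $z$ in the image of
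\[
\HH_0(L\otimes_RK(\bs y)\otimes_RS)\lra S/(\bs y)S\,.
\]
By flatness, that image is generated by $\fb$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \emph{\ref{thm:main}}]
Note that $\nu$ is non-decreasing.

(2) Let $\bs y$ be a maximal $R$-regular sequence in $I$. There is a nonzero map $R/I\to R/(\bs y)$. The composition $R\to R/I\to R/(\bs y)\simeq K(\bs y)$ is nonzero and has type $(I,c,1)$.

(4) Choose a prime $\fp\supseteq I$ of height less than $c$. Apply Lemma \ref{lem:lower} with $S=R_\fp$, with $z=1$, and with $\bs y$ a sequence in $R$ that is a system of parameters for $S$.

(3) Set $a=\agr I$. Localizing a suitable ring $\wh{R_\fp}$ gives a noetherian local flat $R$-algebra $S$ with a minimal prime $\fq$, such that $D=S/\fq$ has dimension $a$ and $ID$ is primary to the maximal ideal. One has $a\ge1$, for otherwise $I$ would lie in the minimal prime $\fq\cap R$.

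By prime avoidance, choose $\bs y=y_1,\dots,y_a$ in $I$ that form a system of parameters for $D$. As $\fq$ is minimal, there are $z\in S\setminus\fq$ and $t\ge1$ with $z\fq^t=0$. Pick $b$ with $I^bS\subseteq(\bs y)S+\fq^t$. For each $m\ge1$ we get
\[
I^{abm}S\subseteq(\bs y^m)S+\ann_S(z)\,.
\]
Let $v$ be a discrete valuation of the field of fractions of $D$ whose ring dominates $D$. If $z^n\in(\bs y^m)S$, then $nv(z)\ge m$. Thus Lemma \ref{lem:lower} gives $\nu(rabm)>m/(v(z)+1)$ for all $m\ge1$, and the linear lower bound follows.
\end{proof}

The bound $k\le\delta(I)$ cannot be improved, even for reduced algebras defined by quadratic monomials.

\begin{proposition}
\label{prp:sharp}
For each field $\Bbbk$ and all $k\ge1$ and $c\ge2$ there are a finitely generated $\Bbbk$-algebra $R$ and an ideal $I$, with $\height I\ge c$ and $\delta(I)=k$, such that
\[
\varepsilon N^k\le\nu(N)\le CN^k
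\]
for some positive constants $\varepsilon$, $C$ and all $N\ge1$.
\end{proposition}

\begin{proof}
Assume first $c=2$, and set
\[
R=\Bbbk[t_1,\dots,t_k,x_1,\dots,x_k,y_1,\dots,y_k]\big/(t_ix_j,\,t_iy_j\mid i\le j)\,.
\]
This ring is reduced, and its minimal primes are
\[
\fq_j=(t_1,\dots,t_j)+(x_i,y_i\mid i>j)\quad\text{for}\quad0\le j\le k\,.
\]
Each $D_j=R/\fq_j$ is a polynomial ring, so each $\wh{R_\fp}$ has at most $k+1$ minimal primes. Let $I$ be the intersection of the primes
\[
\fq_j+(t_{j+1})=\fq_{j+1}+(x_{j+1},y_{j+1})\quad\text{for}\quad0\le j<k\,.
\]
Then $\height I\ge2$ and $\delta(I)\le k$. By Theorem \ref{thm:main}, it suffices to prove the lower bound.

For $i<j$ one has $\fq_i+\fq_j\supseteq I$. So the cokernel of the inclusion $R\to\bigoplus_jD_j$ is killed by some power $I^a$. Also, $ID_j\subseteq t_{j+1}D_j$ for $j<k$. Hence the injective map
\[
\eta\colon R\lra D_0\oplus\dots\oplus D_k\quad\text{with}\quad\eta(1)=(t_1^N,\dots,t_k^N,1)
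\]
has a cokernel $Q$ that is killed by $I^{N+a}$. Let $L$ be a resolution of $Q$ by finite free modules, and set $G=\shift^{-1}L_{\le1}$. Composing $G\to\shift^{-1}Q$ with the connecting morphism $\shift^{-1}Q\to R$ gives a morphism $f\colon G\to R$ of type $(I,2,N+a)$.

Make $W=\Bbbk[\pi]/(\pi^{N^k})$ an $R$-algebra by $t_j\mapsto\pi^{N^{k-j}}$ and $x_j,y_j\mapsto0$. Then $D_j\otimes_RW=W/(\pi^{N^{k-j}})$, and for $j<k$ the image of $t_{j+1}^N$ in this ring is zero. Thus $\Ker(\eta\otimes_RW)=\pi W$.

This kernel is the image of $\Tor_1^R(Q,W)$, and $\HH_0(G\otimes_RW)$ surjects onto the latter module. So $f\otimes_RW$ sends some cycle $\zeta$ to $\pi$. Its $n$th tensor power sends the cycle $\zeta^{\otimes n}$ to $\pi^n$, which is nonzero for $n<N^k$. This proves $\nu(N+a)\ge N^k$.

For $c>2$, adjoin $c-2$ variables $\bs z$ to $R$ and to $I$, tensor $f$ with the natural morphism $K(\bs z)^*\to R[\bs z]$, and send $\bs z$ to zero in $W$.
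\end{proof}

\section{Applications to local algebra}
\label{sec:applications}

The constant in Theorem \ref{thm:main}(2) depends on $I$. For local rings, and for algebras essentially of finite type over a field or over $\mathbb Z$, that dependence can be removed.

\begin{theorem}
\label{thm:single}
Assume that $R$ is local or has a dualizing complex.
\begin{enumerate}[\quad\rm(1)]
\item There is an integer $n$ such that $\otimes^nf$ is homotopic to zero for all proper ideals $I$, all $c\le\agr I$, and all $f$ of type $(I,c)$.
\item The same holds with $\height I$ in place of $\agr I$ if and only if $\wh{R_\fp}$ is equidimensional for every prime $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove that if $E$ is a domain with a dualizing complex $\omega$, then one exponent serves for the class $\mathcal F$ of morphisms over $E$ that have type $(I,c)$ for some proper ideal $I$ and some $c\le\height I$.

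The dimension $d$ of $E$ is finite. Shift $\omega$ so that its generic fiber is in degree zero. For a prime $\fn$ of height $h$ and a homomorphism $\phi$ of finite modules, local duality shows that $\HH^i_\fn(\phi_\fn)=0$ for all $i<h$ if and only if $\Ext^j_E(\phi,\omega)_\fn=0$ for all $j>0$.

Suppose that there is no such exponent. Let $\fP$ be maximal among the ideals $\fa$ for which no $n$ makes $\otimes^nf$ vanish on $E/\fa$ for all $f\in\mathcal F$. It is prime, by Lemma \ref{lem:extension}. Apply Proposition \ref{prp:chain} to $E_\fP$ and its maximal ideal, with $l=d^2$. Clearing denominators gives a chain of finite $E$-modules from $E$ to $E/\fP$. After multiplying each $\phi_i$ by an element outside $\fP$, we have $\Ext^j_E(\phi_i,\omega)=0$ for all $j>0$. The chain sends $1$ to the class of some $z\notin\fP$.

Let $f\in\mathcal F$ have type $(I,c)$. Lemma \ref{lem:test} applies over $E_\fn$ for each prime $\fn\supseteq I$, and $f$ vanishes at the other primes. So $zf$ vanishes on $E/\fP$. Lemma \ref{lem:koszul} and the maximality of $\fP$ now give a contradiction.

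(1) Set $A=R$ if $R$ has a dualizing complex, and otherwise let $A$ be the completion of the local ring $R$. For each minimal prime $\fq$ of $A$ one has $\height I(A/\fq)\ge\agr I$. In the second case this holds by definition. In the first, for each prime $\fp\supseteq I+\fq$ some minimal prime of $\wh{R_\fp}$ lies over $\fq$, so $\height(\fp/\fq)\ge\agr I$. Thus one exponent serves over each domain $A/\fq$. Some product of minimal primes of $A$ is zero, so Lemma \ref{lem:extension}(2) and faithful flatness complete the proof.

(2) If each $\wh{R_\fp}$ is equidimensional, use (1) and \ref{ssec:agr}. If some $\wh{R_\fp}$ is not, then $\agr\fp<\height\fp$ and Theorem \ref{thm:main}(3) applies.
\end{proof}

For a local ring the condition in (2) says that $R$ is formally equidimensional; see \cite[Theorem 31.6]{Ma}.

\begin{remark}
The integer $n$ cannot be bounded in terms of $\dim R$. Take
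\[
R_e=\Bbbk[w^e,w^{e+1},y,yw]\subseteq\Bbbk[w,y]\quad\text{and}\quad I=(w^e,y)\,.
\]
The morphism $R_e\to K(w^e)\simeq R_e/(w^e)$ with $1\mapsto w^{e+1}$ factors through $R_e/I$, so it has type $(I,2)$. Its exponent is at least $e$, because for $1\le n<e$ the integer $(e+1)n-e$ is not in the semigroup generated by $e$ and $e+1$.

Hochster's construction \cite[Proposition 1]{Ho1} gives a localization of $\bigotimes_eR_e$ that is a noetherian domain, whose local rings at maximal ideals are those of the $R_e$ at the origin, up to extension of the ground field. This domain is universally catenary, and no exponent serves for all its ideals. So the hypothesis in Theorem \ref{thm:single} cannot be dropped.
\end{remark}

Finally, here is a uniform version of the Improved New Intersection Theorem.

\begin{theorem}
\label{thm:init}
For each proper ideal $I$ of a noetherian ring $R$ there is an integer $n$ with the following property.

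Let $F$ be a perfect complex with $F_i=0$ for $i<0$, such that $\HH_i(F)$ is $I$-torsion for $i\ge1$. If there are $I$-torsion elements $z_1,\dots,z_n$ in $\HH_0(F)$ with $z_1\otimes\dots\otimes z_n\ne0$ in $\otimes^n_R\HH_0(F)$, then
\[
\level^RF\ge\agr I+1\,.
\]
When $R$ is local, $n$ can be chosen independently of $I$.
\end{theorem}

\begin{proof}
Set $c=\agr I$; there is nothing to prove if $c=0$. Let $n$ bound the exponents of the morphisms of type $(I,c)$, by Theorem \ref{thm:main} or \ref{thm:single}. Lifting the $z_i$ to $F_0$ defines a morphism $f\colon R^n\to F$. It factors through the subcomplex of $F$ that equals $F$ in positive degrees, and in degree zero consists of the elements whose class in $\HH_0(F)$ is $I$-torsion. That subcomplex is $I$-torsion. If $\level^RF\le c$, then $f$ has type $(I,c)$, so $\HH_0(\otimes^nf)=0$. But the image of this map contains $z_1\otimes\dots\otimes z_n$.
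\end{proof}

Over a local ring, every tensor power of a minimal generator is nonzero. So for formally equidimensional local rings Theorem \ref{thm:init} contains \cite[Theorem 4.2]{AIN}, and it applies also to torsion elements that are not minimal generators.

\subsection{The exact order of growth}
Theorem \ref{thm:main} determines the order of growth of $\nu$ unless $\agr I<c\le\height I$. In that range it shows that the growth is linear when $\delta(I)=1$ or $\dim R/I=0$. In the remaining cases we have only the bounds in the theorem and the examples in Proposition \ref{prp:sharp}. We do not know whether $\nu(N)$ always grows like an integral power of $N$.

\end{document}
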